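# Recursive contracts on general spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Kübler and Zhou show that, with finitely many actions and shocks, the inf-sup and sup-inf functional equations of recursive contract theory give the values of two lottery problems. We determine how far this holds in an arbitrary Borel model whose returns are bounded above. Each equation has a largest solution. It lies between the lottery value and the lottery value after any uniform reduction of the outside options. Equality therefore holds at all but countably many levels of the outside options, and "countably many" cannot be improved. Under the usual compactness and semicontinuity conditions there is no exceptional level. With $m$ states and $I$ constraints, value iteration reaches accuracy $\epsilon$ in the objective and the constraints in $O(m\epsilon^{-(I+1)/2})$ steps, and this order is optimal for the sup-inf equation. If shocks are atomless, ex-post lotteries are unnecessary, so the sup-inf equation solves the deterministic non-convex problem.

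## 1. Introduction

Marcet and Marimon (2019) solve contracting problems with forward-looking constraints by carrying accumulated Lagrange multipliers as state variables. Without convexity, their functional equation (FE) need not give the value of the problem. Shen, Kübler and Zhou (2025), henceforth SKZ, identified what it gives instead (their Theorems 4.3, 4.4, 5.2 and 5.4). The largest solution of the inf-sup FE is the value with *ex-ante* lotteries, where constraints are checked before the current lottery is drawn. The largest solution of the sup-inf FE is the value with *ex-post* lotteries, where they are checked after the draw.

SKZ assume finitely many actions and shocks, countably many physical states, bounded returns, and a feasible deterministic plan from every state. Most applications have continuous actions. Many have utilities that are unbounded below, or states from which nothing is feasible. SKZ also prove that value iteration converges, but give no rate.

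In this paper we assume only that the data are Borel and bounded above. Let $V_c$ be either lottery value when all outside options are raised by $c$. Our main result, Theorem 4.1, says that the corresponding FE has a largest solution $D_c$, and that
$$V_c\le D_c\le V_{c-\epsilon}\qquad\text{for every }\epsilon>0.$$
From any initial state, the FE is thus exact for all but countably many $c$. Exactness for every $c$ is false in this generality: any countable subset of $[0,1]$ can be the set of failures in that interval. It is true for compact semicontinuous models, which include those of SKZ. For the inf-sup FE it is also true under a Slater condition alone.

Two further results use no Slater condition. First, with finitely many states we bound the number of steps of value iteration, and we give a matching lower bound for the sup-inf FE. Second, in each period ex-post lotteries are needed in at most $I$ of the possible next states, where $I$ is the number of constraints. With atomless shocks they are not needed at all.

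Section 2 gives two examples and Section 3 the model. Section 4 contains the main theorem. Section 5 treats uniqueness and value iteration, and Section 6 treats policies. Appendix A contains the proofs and Appendix B the mathematical tools.

#### Related Literature

The two timings and their link to the order of the operators are due to SKZ. Pavoni, Sleet and Messner (2018) develop the recursive dual and give conditions under which its Bellman operator is a contraction. Bloise and Siconolfi (2022) connect a greatest fixed point with sunspot contracts under continuity and compactness assumptions. They allow non-additive utility, which we do not.

Our proof does not use the sequence-space Lagrangian of SKZ. It combines promised utilities (Spear and Srivastava, 1987) and self-generation (Abreu, Pearce and Stacchetti, 1990) with the analytic-set methods of Strauch (1966) and Bertsekas and Shreve (1978). The compactness argument follows Schäl (1975).

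Gan and Majumdar (2025) and Gan and Mandal (2026) study iteration on sets of payoffs in finite models, and we borrow their criterion of a small error in both objective and constraints. The latter paper treats ex-ante lotteries with one constraint, and its rounded operator stops within $O(m\epsilon^{-2})$ steps for $m$ states. In dimension $I+1$, their count of grid points has order $m\epsilon^{-(I+1)}$. We halve this exponent for the exact operator by adding a ball to each convex set, a device of Dudley (1974). We count iterations, not running time.

Section 6 uses the extreme-point argument of Lindenstrauss (1966). Its antecedents are the purification theorems of Dvoretzky, Wald and Wolfowitz (1951) and Feinberg and Piunovskiy (2002), and the bound on randomizations of Feinberg and Shwartz (1996). Those results concern finitely many constraints in total, whereas here there are constraints after every history.

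## 2. Two examples

In both examples a planner maximizes the discounted sum of $r$. At each date, the agent's expected discounted sum of $g$ must be at least $\bar g+c$. The conclusions hold for both timings.

### 2.1 Grids do not approximate a continuum of actions

There is one state, and $\bar g=c=0$. An action $a\in[0,1]$ gives $r=1$ and $g=-|a-a^*|$. An additional action $o$ gives $r=g=0$. The value is $1/(1-\beta)$. On any finite grid that contains $o$ but misses $a^*$, only $o$ can be used and the value is $0$. So one cannot reach continuous actions by refining grids in the theorem of SKZ.

### 2.2 Failure on a prescribed countable set

Let $E=\{e_1,e_2,\dots\}\subset[0,1]$ and $c\in[0,1]$. Unless stated otherwise, $r=g=0$ and $\bar g=-3$.

- In the initial state $z_0$, the planner chooses $e\in E\cup\{2\}$, receives $\sum_{k:\,e_k\ge e}2^{-k}$, and moves to state $e$.
- State $e$ has one action, with $\bar g=-e$, and leads to state $z_1$.
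- In $z_1$, the planner chooses an integer $n\ge1$, the agent receives $g=-1/n$, and an absorbing state follows.

The constraint in state $e$ reads $-\beta\,\mathbb E[1/n]\ge c-e$. It can be met if and only if $e>c$. The largest solution of either FE in Section 4 is zero at $z_1$. At state $e$ it equals $\inf_{\lambda\ge0}\lambda(e-c)$, which is finite if and only if $e\ge c$. Hence, at $z_0$,
$$V_c=\sum_{k:\,e_k>c}2^{-k},\qquad D_c=\sum_{k:\,e_k\ge c}2^{-k}.$$
The two differ exactly when $c\in E$.

## 3. A general formulation

### 3.1 The model

The state $z\in Z$ includes both the physical state and the shock. The admissible state-action pairs form a set $\Gamma\subset Z\times A$ with sections $A(z)$. The next state has law $q(\cdot|z,a)$. The planner's return is $r$. Constraint $i=1,\dots,I$ has return $g^i$ and outside option $\bar g^i$.

**Assumption 3.1.** The sets $Z$, $A$ and $\Gamma$ are Borel subsets of Polish spaces, $q$ is a Borel kernel, and $0<\beta<1$. The functions $r$, $g^i$ and $-\bar g^i$ are Borel maps from $\Gamma$ to $[-\infty,M]$, for some $0<M<\infty$.

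This assumption is maintained throughout. We write $L=M/(1-\beta)$ and $f=(r,g)$. For $\gamma\in\mathbb R^I_+$ we write $\hat\gamma=(1,\gamma)$ and $|\gamma|=\sum_i\gamma^i$. Vector inequalities are coordinatewise, $\gg$ means strictly greater in every coordinate, and $\mathbf 1$ is a vector of ones. We set $0\cdot\infty=0$ and $\sup\emptyset=-\infty$.

**Definition 3.1.** The model is *regular* if $Z$ and $A$ are Polish, $z\mapsto A(z)$ is upper hemicontinuous with nonempty compact values, $q$ is weakly continuous on $\Gamma$, and $r$, $g^i$, $-\bar g^i$ are upper semicontinuous.

The models of SKZ are regular in the discrete topology. The example in their Appendix G is regular with its full interval of actions. Regularity also permits logarithmic utility on $[0,1]$.

### 3.2 Ex-ante and ex-post lotteries

Let $h^t=(z_0,a_0,\dots,a_{t-1},z_t)$. A *contract* from $z$ is a probability $P$ on $\Gamma^{\mathbb N}$ under which $z_0=z$ and $z_{t+1}$ has conditional law $q(\cdot|z_t,a_t)$ given $(h^t,a_t)$. Put
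$$Y_t=(U_t,G_t)=\sum_{n\ge0}\beta^nf(z_{t+n},a_{t+n}).$$

**Definition 3.2.** A contract is *feasible at level* $c\in\mathbb R$ if
$$\mathbb E\big[G_t-\bar g(z_t,a_t)\,\big|\,\mathcal F_t\big]\ge c\mathbf 1\quad\text{a.s., for all }t.\tag{3.1}$$
Here $\mathcal F_t=\sigma(h^t)$ for *ex-ante* lotteries and $\mathcal F_t=\sigma(h^t,a_t)$ for *ex-post* lotteries. The values $V_c^{\rm ante}(\gamma,z)$ and $V_c^{\rm post}(\gamma,z)$ are the suprema of $\mathbb E[\hat\gamma\cdot Y_0]$ over the respective feasible contracts from $z$.

In the setting of SKZ, and with $c=0$, these are their two lottery problems in behavioral form. A contract is *deterministic* if each $a_t$ is almost surely a Borel function of $(z_0,\dots,z_t)$. For such contracts the timings coincide, and we write $V_c^{\rm det}$ for the best value among them. A statement without a superscript applies to both timings.

## 4. Duality gap and lotteries

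### 4.1 The functional equations

For $\gamma,\lambda\in\mathbb R_+^I$, let
$$Q_F(\gamma,\lambda,z,a)=r(z,a)+(\gamma+\lambda)\cdot g(z,a)-\lambda\cdot(\bar g(z,a)+c\mathbf 1)+\beta\int F(\gamma+\lambda,z')\,q(dz'|z,a),$$
and define
$$\mathcal B_c^{\rm ante}F=\inf_{\lambda\ge0}\ \sup_{a\in A(z)}Q_F,\qquad \mathcal B_c^{\rm post}F=\sup_{a\in A(z)}\ \inf_{\lambda\ge0}Q_F.$$
We call $F$ a *solution* if $F=\mathcal B_cF$ and a *subsolution* if $F\le\mathcal B_cF$. Both operators are nondecreasing in $F$ and nonincreasing in $c$.

**Definition 4.1.** The class $\mathcal V_C$ consists of the functions $F:\mathbb R^I_+\times Z\to[-\infty,\infty)$ with two properties.

1. Each $F(\gamma,\cdot)$ is upper semianalytic (see Appendix B).
2. Each $F(\cdot,z)$ is either identically $-\infty$, or convex and $C$-Lipschitz for the $\ell^1$ norm with $F(0,z)\le C$.

Let $\mathcal V=\bigcup_C\mathcal V_C$.

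Value iteration is the sequence $F_n=\mathcal B_c^nF_0$, where $F_0(\gamma,z)=L(1+|\gamma|)$. It is nonincreasing, because the choice $\lambda=0$ gives $F_1\le F_0$.

### 4.2 The main theorem

**Theorem 4.1.** *Fix either timing.*

(a) *For every $c$, the FE has a solution $D_c\in\mathcal V$ that dominates every subsolution in $\mathcal V$. It satisfies*
$$V_c\le D_c\le V_{c-\epsilon}\qquad\text{for all }\epsilon>0.\tag{4.1}$$

(b) *For every $z$, we have $D_c(\cdot,z)=V_c(\cdot,z)$ for all $c$ outside a countable set.*

(c) *If the model is regular, then $D_c=V_c$ and $F_n\downarrow V_c$ for every $c$. An optimal contract exists whenever $V_c(\gamma,z)>-\infty$.*

(d) *Suppose that from every state some ex-ante feasible contract at level $c$ has $\mathbb EU_0>-\infty$ and $\mathbb E[G_0-\bar g(z_0,a_0)]\gg c\mathbf 1$. Then $D_c^{\rm ante}=V_c^{\rm ante}$, whether or not the model is regular.*

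The class $\mathcal N$ used by SKZ lies in $\mathcal V$ and contains their lottery values, so (c) includes their characterization. The hypothesis of (d) is their Slater condition without uniformity across states. Section 2.2 shows that the countable set in (b) cannot be reduced.

The idea of the proof is as follows. A convex function of $\gamma$ is the support function of a set of payoffs. If it is a subsolution, each of these payoffs can be decomposed, with arbitrarily small error, into a current lottery and continuation payoffs from the same sets. Lowering all payoffs and outside options slightly absorbs the error at every date at once.

## 5. Solving the functional equations

In this section we also assume $r\ge-M$. Let $\mathcal B^0_c$ and $D^0_c$ denote the operator and its largest solution when $r$ is replaced by zero.

### 5.1 Uniqueness

Solutions are not unique in general; for instance, $F\equiv-\infty$ is always one. The function $D_c^0$ is positively homogeneous in $\gamma$, and it supplies the missing boundary condition.

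**Proposition 5.1.** *If $F\in\mathcal V$ and $D^0_c-b\le F\le D^0_c+b$, then $\mathcal B_c^nF$ lies between $D_c\pm\beta^n(b+L)$. In particular, $D_c$ is the only solution in $\mathcal V$ at bounded distance from $D_c^0$.*

### 5.2 The speed of value iteration

In practice $D^0_c$ is unknown and one starts from $F_0$.

**Theorem 5.1.** *Let $Z$ have $m<\infty$ elements. The action sets are arbitrary.*

(a) *There is $N$, depending only on $\beta,I,M,c$, such that for both timings, all $\epsilon\in(0,1]$ and all $n\ge Nm\epsilon^{-(I+1)/2}$,*
$$V_c\le F_n\le V_{c-\epsilon}+\epsilon(1+|\gamma|).$$

(b) *For the sup-inf FE this order is optimal. Given $\beta$ and $I$, there are $N',\epsilon_0>0$ with the following property. For every $m\ge2$ and $\epsilon\in(0,\epsilon_0)$, some model with $m$ states, finitely many actions, $M=3I$ and $c=0$ has a state $z$ with*
$$V^{\rm post}_{-\epsilon}(0,z)=0\qquad\text{and}\qquad F_n(0,z)\ge1\ \text{ for all }n\le N'm\epsilon^{-(I+1)/2}.$$
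*This model has a feasible deterministic contract from every state.*

(c) *Fix a timing, $\gamma$ and $z$. For Lebesgue-almost every $c$ with $V_c(\gamma,z)>-\infty$, the error $F_n(\gamma,z)-V_c(\gamma,z)$ decays geometrically if $I=1$, and is $O(n^{-2/(I-1)})$ if $I\ge2$.*

## 6. Policies

Call a probability $\nu$ over triples $(z',a',y')$ *sparse* if the following holds. Given $z'$, the conditional law of $(a',y')$ is supported on $n(z')$ points, where $n(z')=1$ except at atoms of the law of $z'$, and
$$\sum_{z'}\big(n(z')-1\big)\le I.$$

**Theorem 6.1.** *Fix $\gamma$ and an ex-post feasible contract with finite objective. Some ex-post feasible contract from the same state does at least as well and is generated by a Markov chain $x_t=(z_t,a_t,y_t)$, with $y_t\in\mathbb R^{1+I}$. The initial point $x_0$ is nonrandom. The transition kernel is stationary and universally measurable, and all its values are sparse.*

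The number $I$ cannot be lowered. Suppose the only choice occurs at date 1, among actions $0,\dots,I$. Action $0$ gives $(r,g)=(1,0)$. Action $j\ge1$ gives $r=0$ and sets $g$ equal to the $j$th unit vector. All other returns are zero. If the only relevant constraint is $\mathbb EG_0\ge\beta\mathbf 1/(I+1)$, the optimum at $\gamma=0$ uses all $I+1$ actions.

If $q$ has no atoms, a sparse transition makes $x_{t+1}$ a measurable function of $(x_t,z_{t+1})$. This gives the following.

**Corollary 6.1.** *If every $q(\cdot|z,a)$ is atomless, then $V_c^{\rm post}=V_c^{\rm det}$ for all $c$. If the model is also regular, the largest solution of the sup-inf FE is the deterministic value, and a deterministic optimum exists whenever this value is finite.*

Thus a continuously distributed shock can replace convexity in the sup-inf form of the method of Marcet and Marimon.

## 7. Conclusion

The link between the two functional equations and the two lottery problems does not depend on finiteness, on feasibility at every state, or on lower bounds for returns. From a given state it can fail only at countably many levels of the outside options, and in regular models it never fails.

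Two questions about rates remain open. We have not shown that the exponent in Theorem 5.1(a) is optimal for the inf-sup FE, nor that the exponent in Theorem 5.1(c) is optimal.

## Appendix A. Proofs

Facts (M1)–(M3) and Lemmas B.1 and B.2 are in Appendix B. We write payoff vectors as $y=(u,v)\in\mathbb R\times\mathbb R^I$ and put
$$C_0=L+|c|,\qquad \mathcal Y_C=(-\infty,C]\times[-C,C]^I.$$

### Preliminary lemmas

For an analytic set $K\subset Z\times\mathcal Y_C$, the function
$$F_K(\gamma,z)=\sup\{\hat\gamma\cdot y:(z,y)\in K\}$$
lies in $\mathcal V_C$. Conversely, for $F\in\mathcal V_C$ put
$$K_F=\{(z,y)\in Z\times\mathcal Y_C:\ \hat\gamma\cdot y\le F(\gamma,z)\text{ for all }\gamma\ge0\}.$$
This set is analytic, since rational $\gamma$ suffice. Moreover $F_{K_F}=F$. Indeed, let $v$ be a subgradient of $F(\cdot,z)$ at $\gamma\gg0$, and let $u=F(\gamma,z)-\gamma\cdot v$. Then $u\le F(0,z)\le C$ and $(z,u,v)\in K_F$. Continuity covers the remaining $\gamma$.

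**Lemma A.1.** *Let $F\in\mathcal V_C$. In both operators the infimum may be restricted to rational $\lambda\gg0$. Moreover $\mathcal B_cF\in\mathcal V_{C'}$, where $C'=\max\{M+\beta C,\,M+|c|\}$.*

*Proof.* For $d\in\mathbb R^I_+$, suppressing $(z,a)$,
$$Q_F(\gamma+d,\lambda)\le Q_F(\gamma,\lambda)+(M+\beta C)|d|,\qquad Q_F(\gamma,\lambda+d)\le Q_F(\gamma+d,\lambda)+(M+|c|)|d|.$$
Together these show that a small increase in $\lambda$ raises $Q_F$ by little, uniformly in $a$. This proves the first claim, and (M1) then gives measurability.

Separately, the two inequalities bound $\mathcal B_cF(\gamma+d,z)$ and $\mathcal B_cF(\gamma,z)$ by each other plus $C'|d|$. Comparing two weights with their coordinatewise maximum shows that $\mathcal B_cF(\cdot,z)$ is identically $-\infty$ or $C'$-Lipschitz.

On $\{\lambda\gg0\}$, each $Q_F(\cdot,\cdot,z,a)$ is identically $-\infty$ or jointly convex. Convexity survives the supremum and the infimum in either order. Finally, $\lambda=0$ gives $\mathcal B_cF(0,z)\le M+\beta C$. ∎

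In particular, $\mathcal B_c$ maps $\mathcal V_C$ into itself for $C\ge C_0$. Iterates of the map $C\mapsto C'$ converge to $\max\{L,M+|c|\}\le C_0$. Hence every solution in $\mathcal V$ lies in $\mathcal V_{C_0}$.

**Lemma A.2.** *$V_c$ belongs to $\mathcal V_{C_0}$ and is a subsolution.*

*Proof.* The transition law and (3.1) can be tested on countable algebras that generate the relevant $\sigma$-fields. This has two consequences. The pairs $(z,P)$ with $P$ feasible from $z$ form a Borel set. Also, under a feasible $P$, the conditional law of $(z_t,a_t)_{t\ge1}$ given $(a_0,z_1)$ is almost surely a feasible contract from $z_1$.

Every feasible contract has $(c-M)\mathbf 1\le\mathbb EG_0\le L\mathbf 1$. Contracts with $\mathbb EU_0=-\infty$ do not affect $V_c$, so we discard them. The remaining pairs $(z,\mathbb EY_0)$ form an analytic set $K\subset Z\times\mathcal Y_{C_0}$, and $V_c=F_K$.

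Put $S_0=G_0-\bar g(z,a_0)-c\mathbf 1$. Conditioning on $(a_0,z_1)$ gives
$$\mathbb E[\hat\gamma\cdot Y_0+\lambda\cdot S_0\mid a_0]\le Q_{V_c}(\gamma,\lambda,z,a_0)\quad\text{a.s.}\tag{A.1}$$
In the ex-ante case, take expectations, use $\mathbb ES_0\ge0$, and minimize over $\lambda$. In the ex-post case, use $\mathbb E[S_0|a_0]\ge0$ and minimize over rational $\lambda$ before taking expectations. ∎

We now describe one period of a contract. Suppose $r$, $g$ and $\bar g$ are finite at $(z,a)\in\Gamma$. A *continuation* at $(z,a)$ is a probability $\nu$ on $Z\times\mathbb R^{1+I}$ with first marginal $q(\cdot|z,a)$ under which the second coordinate $y'$ is integrable. Its *payoff* and *slack* are
$$y(\nu)=(u(\nu),v(\nu))=f(z,a)+\beta\int y'\,d\nu,\qquad s(\nu)=v(\nu)-\bar g(z,a)-c\mathbf 1.$$
It is *on* $K$ if $\nu(K)=1$. For analytic $K\subset Z\times\mathcal Y_C$ and $\lambda\gg0$,
$$Q_{F_K}(\gamma,\lambda,z,a)=\sup\{\hat\gamma\cdot y(\nu)+\lambda\cdot s(\nu):\ \nu\text{ is a continuation at }(z,a)\text{ on }K\}.\tag{A.2}$$
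The inequality $\ge$ is immediate. For the converse, suppose the left side is finite. Then the data at $(z,a)$ are finite, and $F_K(\gamma+\lambda,\cdot)$ is integrable and almost everywhere equal to a Borel function. By (M2) we can select $y'(z')$ with $(z',y'(z'))\in K$ that attains $F_K(\gamma+\lambda,z')$ within any given $\delta>0$, for almost every $z'$. Since $v'$ is bounded, $u'$ is integrable. The law of $(z',y'(z'))$ is the required continuation.

A *scheme* at $z$ is a finite list $(p_j,a_j,\nu_j)$. The $p_j$ are positive and sum to one, and $\nu_j$ is a continuation at $(z,a_j)$. Its payoff is $\sum_jp_jy(\nu_j)$, and it is on $K$ if every $\nu_j$ is. It is *$\delta$-feasible* if

- $\sum_jp_js(\nu_j)\ge-\delta\mathbf 1$, in the ex-ante case;
- $s(\nu_j)\ge-\delta\mathbf 1$ for every $j$, in the ex-post case.

**Lemma A.3.** *Let $F\in\mathcal V_C$ with $C\ge C_0$, and suppose $\hat\gamma\cdot y\le\mathcal B_cF(\gamma,z)$ for all $\gamma$. For every $\delta>0$, some $\delta$-feasible scheme at $z$ on $K_F$ has payoff at least $y-\delta\mathbf 1$.*

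*Proof.* In the ex-ante case, let $W$ be the set of vectors $(y(\nu),s(\nu))$, over all $a\in A(z)$ and all continuations on $K_F$. This set is bounded above. By (A.2), the point $(y,0)$ satisfies the hypothesis of Lemma B.1. The conclusion of that lemma is the required scheme.

In the ex-post case, the proof of Lemma A.1 applies to each function $\gamma\mapsto\inf_\lambda Q_F(\gamma,\lambda,z,a)$. This function therefore equals $\sup_{w\in W_a}\hat\gamma\cdot w$ for some set $W_a\subset\mathcal Y_C$. Lemma B.1, applied to $\bigcup_aW_a$, gives $y_j\in W_{a_j}$ and weights $p_j$ with
$$\sum_jp_jy_j\ge y-\tfrac\delta2\mathbf 1.$$
Apply the ex-ante argument to $y_j$ and the single action $a_j$, and mix the resulting continuations. This gives $\nu_j$ on $K_F$ with $(y(\nu_j),s(\nu_j))\ge(y_j,0)-\frac\delta2\mathbf 1$. ∎

**Lemma A.4.** *Let $K\subset Z\times(-\infty,C]^{1+I}$ be analytic. Suppose each $(z,y)\in K$ admits a $0$-feasible scheme at $z$ on $K$ with payoff at least $y$. Then for each $(z,y)\in K$, some feasible contract from $z$ has $\mathbb EY_0\ge y$.*

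*Proof.* Apart from being on $K$, the conditions on a scheme are Borel. Lemma B.2(i), with $\mu=\sum_jp_j\nu_j$, therefore selects a scheme as a universally measurable function of $(z,y)\in K$.

Start from $(z_0,y_0)=(z,y)$. At date $t$, draw an index $j_t$ from the scheme selected at $(z_t,y_t)$, play the corresponding action, and draw $(z_{t+1},y_{t+1})$ from the corresponding continuation. Let $\mathcal G_t$ be the information available just before $j_t$ is drawn. Then
$$y_t\le\mathbb E[f(z_t,a_t)+\beta y_{t+1}\mid\mathcal G_t].$$
Since $f\le M\mathbf 1$ and $y_t\le C\mathbf 1$, iteration and monotone convergence give $y_t\le\mathbb E[Y_t|\mathcal G_t]$.

Consequently, $\mathbb E[G_t-\bar g(z_t,a_t)|\mathcal G_t,j_t]-c\mathbf 1$ is at least the slack of the continuation drawn at $t$. So (3.1) holds conditionally on $\mathcal G_t$ in the ex-ante case, and on $(\mathcal G_t,j_t)$ in the ex-post case. These $\sigma$-fields contain the respective $\mathcal F_t$. By the tower property, the law of $(z_t,a_t)_{t\ge0}$ is a feasible contract. ∎

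### Proof of Theorem 4.1

**Step 1. The largest solution.** Fix $C\ge C_0$ and let $X=Z\times\mathcal Y_C$. Consider the countably many indices $\iota=(\gamma,\lambda,n)$ with $\gamma\ge0$ and $\lambda\gg0$ rational and $n\ge1$. Let $\Omega$ be the space of arrays $\omega=(a_\iota,\nu_\iota)_\iota$ of actions and probabilities on $X$. Put $\mu_\omega=\sum_\iota\alpha_\iota\nu_\iota$, for fixed positive weights $\alpha_\iota$ summing to one.

Define a Borel set $R\subset X\times\Omega$ as follows. The pair $((z,y),\omega)$ is in $R$ if, for every $\iota$, $\nu_\iota$ is a continuation at $(z,a_\iota)$ and
$$\hat\gamma\cdot y-1/n\le\hat\gamma\cdot y(\nu_\iota)+\lambda\cdot s(\nu_\iota).$$
In the ex-post case, require also that $a_\iota$ does not depend on $\lambda$.

By (A.2) and Lemma A.1, the operator of Lemma B.2 is
$$\Phi(K)=K_{\mathcal B_cF_K}.$$
Let $K^*=\Phi(K^*)$ be the set given by Lemma B.2(ii). Then $D_c:=F_{K^*}$ is a solution. If $F\in\mathcal V_C$ is a subsolution, then $K_F\subset\Phi(K_F)$. Hence $K_F\subset K^*$ and $F\le D_c$.

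All solutions in $\mathcal V$ lie in $\mathcal V_{C_0}$, so $D_c$ does not depend on $C$. Lemma A.2 gives $V_c\le D_c$.

**Step 2. The upper bound.** Let $0<\kappa\le\epsilon$ and $\delta=(1-\beta)\kappa$, and put
$$K'=\{(z,y-\kappa\mathbf 1):(z,y)\in K_{D_c}\}.$$
For $(z,y)\in K_{D_c}$, take the scheme of Lemma A.3 and lower all its continuation payoffs by $\kappa\mathbf 1$. The new scheme is on $K'$. Since $\delta+\beta\kappa=\kappa$, its payoff is at least $y-\kappa\mathbf 1$ and it is $0$-feasible at level $c-\kappa$. Lemma A.4 gives
$$D_c-\kappa(1+|\gamma|)\le V_{c-\kappa}\le V_{c-\epsilon}.$$
Letting $\kappa\downarrow0$ proves (a).

**Step 3. Part (b).** For fixed $z$ and rational $\gamma$, the monotone function $c\mapsto V_c(\gamma,z)$ has countably many discontinuities. Outside the union of these sets, (4.1) gives equality for all rational $\gamma$. Continuity in $\gamma$ gives it for all $\gamma$.

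**Step 4. Part (c).** We first show that the contracts from $z$ form a weakly compact set. Suppose the laws of $z_t$ under these contracts are tight. The part of $\Gamma$ above a compact subset of $Z$ is compact, so the laws of $(z_t,a_t)$ are tight. The image under $q$ of a compact set is compact, hence tight, so the laws of $z_{t+1}$ are tight. By induction the contracts are tight. The transition law passes to weak limits, because it can be tested on bounded continuous functions.

Suppose $\lim_{\epsilon\downarrow0}V_{c-\epsilon}(\gamma,z)>-\infty$. Choose $P_k$ feasible at level $c-1/k$ with objectives tending to this limit, and pass to a weak limit $P$. Let $\phi\ge0$ be a bounded continuous function of the variables generating $\mathcal F_t$. Then
$$\phi\cdot\big(G^i_t-\bar g^i(z_t,a_t)-c\big)$$
is upper semicontinuous and bounded above, so its expectation under $P$ is nonnegative. Thus $P$ is feasible at level $c$. The objective is also upper semicontinuous and bounded above. Hence $P$ is optimal and $V_c=\lim_{\epsilon\downarrow0}V_{c-\epsilon}$ at $(\gamma,z)$. This equality is trivial if the limit is $-\infty$. By (4.1), $D_c=V_c$.

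By induction, each $F_n(\gamma,\cdot)$ is upper semicontinuous. Indeed, this property is preserved by integration against $q$, by infima, and by maximization over $A(z)$. Decreasing limits commute with infima, with these integrals, and with maxima of upper semicontinuous functions over a compact set. So $F_\infty=\lim F_n$ is a solution in $\mathcal V$, and $F_\infty\le D_c$. Since $D_c=V_c\le F_0$, monotonicity gives $D_c\le F_\infty$.

**Step 5. Part (d).** Fix $z$ and take the contract in the hypothesis. By (A.1), (A.2) and $V_c\le D_c$, Lemma B.1 applies to the point $(\mathbb EY_0,\mathbb ES_0)$. It yields a scheme on $K_{D_c}$ with some payoff $y^0$ and average slack at least $\sigma\mathbf 1$, where $\sigma>0$.

Let $K'=\{(z,y-\eta\mathbf 1):(z,y)\in K_{D_c},\ \eta>0\}$, an analytic set. Given $(z,y)\in K_{D_c}$ and $\eta>0$, mix the scheme of Lemma A.3 with the scheme just found, giving the latter weight $\theta$. Then lower all continuation payoffs by $\delta\mathbf 1$. The result is on $K'$. Its average slack is at least $(\theta\sigma-2\delta)\mathbf 1$, and its payoff is at least
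$$y-(\theta\|y-y^0\|_\infty+2\delta)\mathbf 1.$$
Choosing $\theta$ small and then $\delta$ small makes it $0$-feasible with payoff at least $y-\eta\mathbf 1$. Lemma A.4 gives $V_c\ge D_c$. ∎

### Proof of Proposition 5.1

The definitions give, for real $b$ and $\kappa$,
$$\mathcal B_c(F+b+\kappa|\gamma|)=\mathcal B_{c-\beta\kappa}F+\beta b+\beta\kappa|\gamma|,\qquad \mathcal B^0_cF-M\le\mathcal B_cF\le\mathcal B^0_cF+M.\tag{A.3}$$
The identity also holds for $\mathcal B^0$. Since $M+\beta L=L$, the function $D_c^0-L$ is a subsolution for $\mathcal B_c$, and $D_c-L$ is a subsolution for $\mathcal B^0_c$. Hence $D^0_c-L\le D_c\le D^0_c+L$. The claim follows from monotonicity and (A.3) with $\kappa=0$.

The homogeneity of $D_c^0$ holds because $F\mapsto F(t\,\cdot,\cdot)/t$ preserves order and commutes with $\mathcal B_c^0$, for every $t>0$. ∎

### Proof of Theorem 5.1

Let $H_0=L|\gamma|$ and $H_{k+1}=\mathcal B^0_cH_k$. These functions are positively homogeneous in $\gamma$ and decrease with $k$. They lie in $\mathcal V_C$ for $C\ge C_0$. By (A.3), $F_k\le H_k+L$. Lemma A.2 gives $V_c\le F_k$. Define
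$$\eta_k=\inf\{\eta\ge0:\ H_k\le H_{k+1}+\eta|\gamma|\}\in[0,\infty].$$

**Step 1. A small step implies a small error.** Let $\eta>\eta_k$, and put $\kappa=\eta/(1-\beta)$ and $c'=c-\beta\kappa$. By (A.3),
$$\mathcal B^0_{c'}(H_k-\kappa|\gamma|)=H_{k+1}-\beta\kappa|\gamma|\ge H_k-\kappa|\gamma|.$$
So $H_k-\kappa|\gamma|$ is a subsolution for $\mathcal B^0_{c'}$, and
$$H_k\le D^0_{c'}+\kappa|\gamma|.\tag{A.4}$$
The previous proof then gives $F_k\le D_{c'}+2L+\kappa|\gamma|$. Apply $\mathcal B_c$ repeatedly, using (A.3) and $c-\beta^j\kappa\ge c'$ for $j\ge1$. Together with (4.1), this yields
$$F_{k+j}\le D_{c'}+\beta^j(2L+\kappa|\gamma|)\le V_{c-\kappa}+\beta^j(2L+\kappa|\gamma|).\tag{A.5}$$

**Step 2. A large step loses volume.** For a positively homogeneous $H\in\mathcal V_C$, let
$$T_H(z)=\{v\in[-C,C]^I:\ \gamma\cdot v\le H(\gamma,z)\text{ for all }\gamma\ge0\}.$$
This set is compact and convex, and $H(\gamma,z)=\sup_{v\in T_H(z)}\gamma\cdot v$. With $B$ the Euclidean unit ball, put
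$$\Psi(H)=\sum_z\operatorname{vol}(T_H(z)+B)\le m(2C+2)^I.$$
We claim that, for a constant $b_I>0$,
$$\Psi(H_k)-\Psi(H_{k+1})\ge b_I\min\{\eta_k,1\}^{(I+1)/2}.\tag{A.6}$$

Let $0<\eta<\min\{\eta_k,1\}$. Choose $z$ and $\gamma$ with $H_k(\gamma,z)>H_{k+1}(\gamma,z)+\eta|\gamma|$. If $T_{H_{k+1}}(z)$ is empty, a whole unit ball is lost. Otherwise $\gamma\ne0$, and we scale it to Euclidean length one, so that $|\gamma|\ge1$. Let $v$ maximize $\gamma\cdot v$ over $T_{H_k}(z)$. The cap
$$\{v+x:\ x\in B,\ \gamma\cdot x\ge1-\eta\}$$
lies in $T_{H_k}(z)+B$ and misses $T_{H_{k+1}}(z)+B$. It contains a cone of height $\eta$ over an $(I-1)$-dimensional ball of radius $\sqrt\eta$. This proves (A.6).

**Step 3. Part (a).** Take $\eta=(1-\beta)\epsilon$ and $C=C_0$. By (A.6), $\eta_k<\eta$ for some $k=O(m\epsilon^{-(I+1)/2})$. Apply (A.5) with $j=O(1+\log(1/\epsilon))$ chosen so that $2L\beta^j\le\epsilon$. Since $F_n$ is nonincreasing, (a) follows.

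**Step 4. Part (c).** It suffices to treat $|c|\le c_0$, for which we fix $C=L+c_0+1$. The functions $c\mapsto\Psi(D^0_c)$ and $c\mapsto V_c(\gamma,z)$ are monotone. They are therefore differentiable at almost every $c$ where the second is finite. Fix such a $c$. Since $D^0_c\le H_k$, we have
$$\Delta_k:=\Psi(H_k)-\Psi(D_c^0)\ge0.$$

Use the notation of Step 1 with $\kappa\le1$, and write $T'(z)=T_{D^0_{c'}}(z)$. Let $v\in T_{H_k}(z)$. By (A.4), Lemma B.1 and compactness, some point of $T'(z)$ dominates $v-\kappa\mathbf 1$. So the coordinatewise maximum of $v-\kappa\mathbf 1$ and $-C\mathbf 1$ belongs to $T'(z)$. Thus
$$T_{H_k}(z)+B\subset T'(z)+(1+\kappa\sqrt I)B.$$
By convexity, the right side lies in the dilation of $T'(z)+B$ by the factor $1+\kappa\sqrt I$ about any point of $T'(z)$. Hence
$$\Psi(H_k)\le(1+\kappa\sqrt I)^I\,\Psi(D^0_{c-\beta\kappa}).$$
Differentiability at $c$ and boundedness of $\Psi$ now give $\Delta_k\le b'\min\{\eta_k,1\}$, with $b'$ independent of $k$. Combining this with (A.6),
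$$\Delta_{k+1}\le\Delta_k-b''\Delta_k^{(I+1)/2}\qquad\text{for some }b''>0.$$

If $I=1$, then $\Delta_k$ decays geometrically. If $I\ge2$, then $\Delta_k^{-(I-1)/2}$ rises by at least $b''(I-1)/2$ at each step, so $\Delta_k=O(k^{-2/(I-1)})$.

By (A.6), some $k\in[n,2n)$ has $b_I\min\{\eta_k,1\}^{(I+1)/2}\le\Delta_n/n$. This $\eta_k$ is geometrically small in $n$ if $I=1$, and is $O(n^{-2/(I-1)})$ otherwise. Apply (A.5) with $j=n$ and $\eta=\eta_k+\beta^n$. Since $V_{c-\kappa}(\gamma,z)-V_c(\gamma,z)=O(\kappa)$, we obtain the stated bound for $F_{3n}$, and hence for the whole sequence.

**Step 5. Part (b).** Let $\theta=\min\{\beta,1/8\}$. Let $k$ be the largest integer with $k^2<\theta/(4I\epsilon)$, and put $J=k^{I+1}$. For small $\epsilon$ we have $k\ge2$, and $J$ has order $\epsilon^{-(I+1)/2}$.

List the points of $\{1,\dots,k\}^{I-1}\times\{1,\dots,k^2\}$ as $(\xi_i,\ell_i)$, $0\le i<J$. Traverse the grid back and forth, so that $\ell_i$ is nondecreasing and the Euclidean distance $\|\xi_i-\xi_{i-1}\|$ is at most one. Define vectors in $\mathbb R^I$ by
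$$p_i=\Big(\frac{\xi_i}k,\ -\frac{\|\xi_i\|^2+\ell_i}{k^2}\Big),\qquad \pi_i=\Big(\frac{2\xi_i}k,\ 1\Big).$$
Then $\|p_i\|_\infty\le I$, $|\pi_i|\le2I$ and $\pi_i\cdot p_i\ge-1$.

Fix $j$, and for $i\ge j$ put
$$d_i:=k^2\,\pi_j\cdot(p_j-p_i)=\|\xi_i-\xi_j\|^2+\ell_i-\ell_j.$$
For $i>j$ we have $d_i\ge1$ and $d_{i-1}\le2d_i+2\le4d_i$. Hence $d_i-\theta d_{i-1}\ge1/2$, that is,
$$\pi_j\cdot(p_i-\theta p_{i-1})\le(1-\theta)\,\pi_j\cdot p_j-\frac1{2k^2}\qquad(i>j).\tag{A.7}$$

*The model.* State $0$ is absorbing, with $r=0$, $g=0$ and $\bar g=-3\cdot\mathbf 1$. In states $1,\dots,m-1$, every action has a *target*. The next state is the target with probability $\theta/\beta$, and $0$ otherwise.

Order the pairs $(z,i)$, for $1\le z<m$ and $0\le i<J$, by the rank $(z-1)J+i$. Each pair $(z,i)$ of positive rank has a predecessor $(z^-,j)$. Such a pair is an action in state $z$, with target $z^-$ and
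$$r=1,\qquad g=p_i-\theta p_j,\qquad \bar g=p_i.$$
Each state $z\ge1$ also has an action $o$, with target $z$, $r=0$, $g=(0,\dots,0,-2)$ and $\bar g=-3\cdot\mathbf 1$. Playing $o$ until absorption is feasible.

*Value iteration is slow.* Clearly $F_n(\cdot,0)\ge0$ for all $n$. We claim that $F_n(\gamma,z)\ge1+\gamma\cdot p_i$ whenever $(z,i)$ has rank at least $n$. This holds for $n=0$, because $L\ge I$. Suppose it holds for $n$, and let $(z,i)$ have rank at least $n+1$. For every $\lambda$, this action gives
$$Q_{F_n}\ge1+(\gamma+\lambda)\cdot(p_i-\theta p_j)-\lambda\cdot p_i+\theta(\gamma+\lambda)\cdot p_j=1+\gamma\cdot p_i.$$
The claim follows. Thus $F_n(0,m-1)\ge1$ for all $n<(m-1)J$.

*The value is zero.* Suppose some ex-post feasible contract at level $-\epsilon$ uses a ranked action with positive probability. Over all such contracts and initial states, take the lowest-ranked action $(z,i)$ that is used. Let $(z^-,j)$ be its predecessor. At a history where $(z,i)$ is played, let $w$ be the conditional expectation of $G_{t+1}$ given that the target is reached. The constraint gives $w\ge p_j-(\epsilon/\theta)\mathbf 1$. Hence
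$$\pi_j\cdot w\ge\pi_j\cdot p_j-\frac{2I\epsilon}\theta>\pi_j\cdot p_j-\frac1{2k^2}.$$

By minimality, until absorption the continuation contract uses only $o$ and actions $(z^-,i')$ with $i'>j$. All of these have target $z^-$. For each of them, $\pi_j\cdot g$ is at most the right side of (A.7); for $o$, this follows from $\pi_j\cdot p_j\ge-1$. The expected discounted time before absorption is $1/(1-\theta)$. Therefore $\pi_j\cdot w\le\pi_j\cdot p_j-1/(2k^2)$, a contradiction. So no ranked action is used, and $V^{\rm post}_{-\epsilon}(0,m-1)=0$. ∎

### Proof of Theorem 6.1

Let $K$ be the set of triples $(z,a,y)$ such that some ex-post feasible contract from $z$ has $a_0=a$ almost surely and $\mathbb EY_0=y\in\mathbb R^{1+I}$. As in Lemma A.2, $K$ is analytic. Its points satisfy $y\in\mathcal Y_{C_0}$ and
$$v\ge\bar g(z,a)+c\mathbf 1.\tag{A.8}$$
Conditioning an ex-post feasible contract on its first action preserves feasibility. So the given contract yields a point $x_0\in K$ with $\hat\gamma\cdot y_0$ at least its objective.

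**Step 1. Finite lotteries.** Fix $(z,a,y)\in K$ and a contract that produces it. Write $q=q(\cdot|z,a)$ and $\bar y(z')=\mathbb E[Y_1|z_1=z']$. The triple $(z_1,a_1,\mathbb E[Y_1|z_1,a_1])$ lies in $K$ almost surely.

A probability on a Euclidean space that is carried by a convex set, and has a mean, has its mean in that set (Rubin and Wesler, 1958). So Carathéodory's theorem and (M2) give measurable weights $p_j(z')$ and points $(z',a_j(z'),y_j(z'))\in K$, for $j=0,\dots,I+1$, such that
$$\sum_jp_jy_j=\bar y\quad q\text{-a.e.}$$

**Step 2. Sparse lotteries.** Keep the points fixed and vary the weights. Let $\Pi$ be the set of measurable probability vectors $p(\cdot)$ with
$$\int\sum_jp_jv_j\,dq=\int\bar v\,dq.$$
It is nonempty, convex and weak\* compact in $L^\infty(q;\mathbb R^{I+2})$. The functional $p\mapsto\int\sum_jp_ju_j\,dq$ is affine. It is upper semicontinuous, as one sees by truncating the $u_j$ from below. Its maximum is finite and at least $\int\bar u\,dq$. The maximizers form a compact face of $\Pi$, so they include an extreme point $p^*$ of $\Pi$.

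Let $n(z')$ be the number of positive coordinates of $p^*(z')$. We exclude two cases.

- Two given coordinates exceed some $\delta>0$ on an atomless set of positive measure. Split this set into $I+1$ parts of positive measure, and shift weight between the two coordinates on each part.
- The sum of $n(z')-1$ over the atoms is at least $I+1$. Shift weight among positive coordinates at finitely many atoms.

Either case gives an $(I+1)$-dimensional space of directions $d$ such that $p^*\pm td$ consists of probability vectors for small $t$. Some nonzero $d$ in this space preserves the $I$ equations defining $\Pi$. This contradicts extremality.

So $p^*$ defines a sparse probability $\nu$ on $K$, with first marginal $q$, such that
$$y\le f(z,a)+\beta\int y'\,d\nu.\tag{A.9}$$

**Step 3. The chain.** Use the disintegration in (M3), and let $n_\nu(z')$ be the number of support points of the conditional law. Write $\nu_Z$ for the first marginal of $\nu$. Then $\nu$ is sparse exactly when
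$$\int\frac{n_\nu(z')-1}{\nu_Z(\{z'\})}\,\nu_Z(dz')\le I,$$
with the conventions $0/0=0$ and $t/0=\infty$ for $t>0$. This is a Borel condition on $\nu$.

Lemma B.2(i) therefore selects a sparse $\nu$ on $K$, with first marginal $q(\cdot|z,a)$ and satisfying (A.9), as a universally measurable function of $(z,a,y)\in K$. Run the resulting chain from $x_0$. As in Lemma A.4, inequality (A.9) gives
$$y_t\le\mathbb E[Y_t\mid x_0,\dots,x_t].$$
By (A.8) and the tower property, the contract is ex-post feasible. Its objective is at least $\hat\gamma\cdot y_0$. ∎

## Appendix B. Mathematical results

A *Borel space* is a Borel subset of a Polish space. An *analytic set* is a Borel image of a Borel space. A function is *upper semianalytic* if its strict superlevel sets are analytic. We use the following facts from Bertsekas and Shreve (1978, Chapter 7).

**(M1)** Analytic sets are universally measurable. They are closed under countable unions and intersections and under Borel images and preimages. If $K$ is analytic, so is the set of probabilities $\mu$ with $\mu(K)=1$. Upper semianalyticity is preserved by sums, countable infima, suprema over the sections of an analytic set, and integration against Borel kernels.

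**(M2)** An analytic subset of a product of Borel spaces has a universally measurable selection on its projection (Jankov–von Neumann). An initial point and a sequence of universally measurable kernels determine a law on trajectories.

**(M3)** For probabilities $\nu$ on a product of two Borel spaces, the conditional law of the second coordinate given the first can be chosen jointly Borel in $\nu$ and the first coordinate.

**Lemma B.1.** *Let $W\subset\mathbb R^d$ be bounded above. Suppose $\pi\cdot w\le\sup_{w'\in W}\pi\cdot w'$ for all $\pi\gg0$. Then for every $\delta>0$, some convex combination of points of $W$ is at least $w-\delta\mathbf 1$.*

*Proof.* Otherwise, separate the convex hull of $W$ from $w-\delta\mathbf 1+\mathbb R^d_+$. This gives a nonzero $\pi\ge0$ with
$$\sup_{w'\in W}\pi\cdot w'\le\pi\cdot w-\delta\,\pi\cdot\mathbf 1.$$
Since $W$ is bounded above, $\pi+t\mathbf 1$ violates the hypothesis for small $t>0$. ∎

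**Lemma B.2.** *Let $X$ and $\Omega$ be Borel spaces, let $R\subset X\times\Omega$ be Borel, and let $\mu_\omega$ be a Borel kernel from $\Omega$ to $X$. For analytic $K\subset X$, put*
$$\Phi(K)=\{x:\ (x,\omega)\in R\text{ and }\mu_\omega(K)=1\text{ for some }\omega\}.$$

(i) *If $K\subset\Phi(K)$, such an $\omega$ can be chosen as a universally measurable function of $x\in K$.*

(ii) *There is a largest analytic set $K^*$ with $K^*\subset\Phi(K^*)$, and it satisfies $K^*=\Phi(K^*)$.*

*Proof.* By (M1), the set $\{(x,\omega)\in R:\mu_\omega(K)=1\}$ is analytic. So $\Phi(K)$ is analytic, and (M2) gives (i).

For (ii), consider laws of processes $(x_t,\omega_t)_{t\ge0}$ in $R$ such that $x_0=x$ and $x_{t+1}$ has conditional law $\mu_{\omega_t}$ given the past. The pairs consisting of $x$ and such a law form a Borel set. Let $K^*$ be its projection on $X$, which is analytic. By (i) and (M2), $K^*$ contains every analytic $K$ with $K\subset\Phi(K)$.

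Take $x\in K^*$ and a corresponding law. Conditioning on $(\omega_0,x_1)$ shows that $x_1\in K^*$ almost surely. Hence $\mu_{\omega_0}(K^*)=1$ almost surely, and $x\in\Phi(K^*)$. Thus $K^*\subset\Phi(K^*)$. By monotonicity $\Phi(K^*)\subset\Phi(\Phi(K^*))$, so maximality gives $\Phi(K^*)=K^*$. ∎
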